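\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{Robust Restaking via Surviving Stake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We simplify the proof of Durvasula and Roughgarden's robust security theorem for restaking networks. The theorem says that if every feasible attack costs at least $1+\gamma$ times what it earns, then a shock to a $\psi$ fraction of the stake, together with all the attacks that follow, destroys less than a $(1+1/\gamma)\psi$ fraction. Our proof tracks the stake that survives. It consists of two chains of inequalities, with no auxiliary lemma and no induction. We also obtain short proofs of their local guarantee and of their bound on the length of a cascade, with the same constants and strict inequalities.
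\end{abstract}

\section{Introduction}

\subsection{Shocks to Shared Stake}

In a restaking protocol, a validator pledges one deposit to several services and forfeits it upon attacking any of them. Losses can therefore spread. A software fault removes some validators, and their services become cheaper to corrupt. The validators who corrupt those services are removed in turn, which weakens further services.

Durvasula and Roughgarden~\cite{DR} showed that a multiplicative margin between the costs and profits of attacks keeps this process under control. The margin is assumed only in the original network, whereas each attack takes place in a different, depleted network. A proof must therefore answer the following question:
\begin{quote}
What does an attack on a depleted network tell us about the original one?
\end{quote}

\subsection{A Single Service}

Consider a service that starts with 90 units of stake and can be corrupted by one third of its current stake. The amount needed for an attack depends on the past: it is 30 units at first, but only 10 once the service is down to 30. The amount that \emph{survives} an attack has a bound that does not depend on the past. At most two thirds of the current stake is left, which is at most 60 units, and later events can only lower it. So if the service is ever attacked, the validators missing at the end held at least 30 of its units. They could have corrupted it at the start.

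\subsection{Our Results: A Direct Proof of Robust Security}

This observation proves the main theorem of~\cite{DR}, restated here as Theorem~\ref{thm:global}: with margin $\gamma$, a shock of size $\psi$ leads to a total loss below $(1+1/\gamma)\psi$.

The proof in~\cite{DR} is already elementary. It has three stages.\footnote{Numbered results of~\cite{DR} refer to the arXiv version.} A lifting lemma moves a coalition from a depleted network to an earlier one (their Lemma~1). Repeated lifting merges a cascade into one profitable attack on the post-shock network (their Corollary~1). One more lift reaches the original network, where the margin is applied.

We compare the final network directly with the original one, which removes both the lifting lemma and the merging stage. We keep their closing cost--benefit calculation, which applies the margin to a single coalition. Claim~\ref{clm:needed} shows that the margin for this particular coalition is indispensable.

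\subsection{Our Results: Local Security and Long Cascades}

The savings are larger for the other two guarantees of~\cite{DR}. The local guarantee (their Theorem~5) protects the validators that work only for a given set $C$ of services. Its original proof constructs, for each attack, the largest set of targets that the other attackers could have corrupted alone, and then establishes two claims about the remaining targets. We simply split each attack along $C$ (Theorem~\ref{thm:local}).

The bound on cascade length (their Theorem~7) was proved by grouping attacks into blocks, merging the blocks, and solving a recurrence. We observe that the stake still to be slashed drops by a factor of $1+\gamma$ every $k$ steps, where $k$ is the reference depth (Theorem~\ref{thm:length}).

\subsection{Related Work}

The closest work is~\cite{DR}. All three theorems below are theirs, as are the definitions of cascades, slack, stable attacks, attack headers, and reference depth. Our contribution lies in the proofs, which invoke none of their results. For a cascade of one attack, our inequality~\eqref{eq:chain} is their lifting lemma in complementary form; the point is that in this form it handles a whole cascade at once. Reading a threshold through its complement is itself routine in Byzantine fault tolerance, where one passes freely between one-third coalitions and two-thirds quorums.

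The static attack model originates in the EigenLayer whitepaper~\cite{EL}. Chitra and Pai~\cite{CP} restate the bound of~\cite{DR} and study rewards and strictly submodular attack profits. Our argument, like the original one, uses additivity of profits and does not cover that setting. Bar-Zur and Eyal~\cite{BE} allow partial allocations of stake and use a different notion of robustness. Mamageishvili and Sudakov~\cite{MS} compare the capital needed for restaking with that needed for separate proof-of-stake protocols. We are not aware of an earlier alternative proof of the theorems considered here.

\section{Model}\label{sec:model}

\paragraph{Restaking graphs.} We work in the model of~\cite{DR}. A \emph{restaking graph} $G$ is a finite bipartite graph between services $S$ and validators $V$, with neighborhoods written $N(\cdot)$. Validator $v$ holds stake $\sigma_v\ge0$. Service $s$ carries a profit from corruption $\pi_s\ge0$ and a threshold $\alpha_s\in[0,1]$. A set in a subscript denotes a sum, as in $\sigma_U=\sum_{v\in U}\sigma_v$, and we assume $\sigma_V>0$. The stake that a set $U\subseteq V$ supplies to $s$ is
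\[
w_s(U):=\sigma_{U\cap N(s)}.
\]

\paragraph{Attacks.} Suppose that the validators still present form the set $V'\subseteq V$. A pair $(X,U)$ with $X\subseteq S$ and $U\subseteq V'$ is an \emph{attacking coalition} in $V'$ if $w_s(U)\ge\alpha_s w_s(V')$ for all $s\in X$. Subtracting both sides from $w_s(V')$ turns this into
\begin{equation}\label{eq:coalition}
\underbrace{w_s(V'\setminus U)}_{\text{Stake that survives}}\ \le\ (1-\alpha_s)\,w_s(V')\qquad\forall s\in X.
\end{equation}
An attacking coalition is a \emph{valid attack} if its \emph{net profit} $\pi_X-\sigma_U$ is positive. The graph $G$ is \emph{secure with $\gamma$-slack} if
\begin{equation}\label{eq:slack}
(1+\gamma)\pi_X\le\sigma_U\qquad\text{for every attacking coalition $(X,U)$ in $V$.}
\end{equation}

\paragraph{Cascades.} A \emph{shock} deletes a set $D\subseteq V$. A \emph{cascade} after $D$ is a sequence $(A_1,B_1),\dots,(A_T,B_T)$ in which the $A_t$ are pairwise disjoint and each $(A_t,B_t)$ is a valid attack in $V_{t-1}$, where
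\[
V_0:=V\setminus D,\qquad V_t:=V_{t-1}\setminus B_t.
\]
We always write $A:=\bigcup_tA_t$ and $B:=\bigcup_tB_t$. The sets $D,B_1,\dots,B_T$ are pairwise disjoint, and $V_T=V\setminus(D\cup B)$.

\paragraph{Worst-case loss.} The quantity $R_\psi(G)$ is the largest value of $\psi+\sigma_B/\sigma_V$ over all shocks with $\sigma_D\le\psi\sigma_V$ and all cascades after them, including the empty cascade. There are finitely many sets $B$, so a strict bound for each cascade gives a strict bound on $R_\psi(G)$.

\section{Surviving Stake Yields Robust Security}\label{sec:global}

In this section, we prove the main theorem directly from the definitions.

\begin{theorem}[{\cite[Theorem 1]{DR}}]\label{thm:global}
Let $\gamma,\psi>0$. Every restaking graph $G$ that is secure with $\gamma$-slack has $R_\psi(G)<\pa{1+\frac1\gamma}\psi$.
\end{theorem}

\begin{proof}
Fix a shock with $\sigma_D\le\psi\sigma_V$ and a cascade after it. We must show that $\sigma_B<\psi\sigma_V/\gamma$, so we may assume $T\ge1$. For every $t$ and every $s\in A_t$,
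\begin{equation}\label{eq:chain}
w_s(V_T)\ \le\ w_s(V_t)\ \le\ (1-\alpha_s)\,w_s(V_{t-1})\ \le\ (1-\alpha_s)\,w_s(V).
\end{equation}
The middle step is~\eqref{eq:coalition} for attack $t$, and the outer steps hold because validators only leave. The two ends of~\eqref{eq:chain} say that $(A,D\cup B)$ is an attacking coalition in $V$. Summing $\sigma_{B_t}<\pi_{A_t}$ over $t$ and then applying~\eqref{eq:slack} gives
\begin{equation}\label{eq:account}
(1+\gamma)\sigma_B\ <\ (1+\gamma)\pi_A\ \le\ \sigma_D+\sigma_B.
\end{equation}
Hence $\gamma\sigma_B<\sigma_D\le\psi\sigma_V$.
\end{proof}

Note that~\eqref{eq:chain} holds for every cascade, whether or not $G$ has slack. We will reuse it in Sections~\ref{sec:local} and~\ref{sec:length}.

\section{Lower Bounds}\label{sec:lower}

In this section, we check that the proof wastes nothing. First, its constant is optimal, by the following example from~\cite[Theorem 3]{DR}. Let $0<b<\psi/\gamma$ with $\psi+b\le1$, and take three validators with stakes $\psi$, $b$, and $1-\psi-b$. The first two support a single service with threshold $1$ and profit $(\psi+b)/(1+\gamma)$. This graph has $\gamma$-slack. The profit exceeds $b$, so the second validator can attack once the first is deleted, and $R_\psi(G)\ge\psi+b$.

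Second, the proof uses~\eqref{eq:slack} only for the coalition $(A,D\cup B)$. All the other instances of~\eqref{eq:slack} together cannot replace this one.

\begin{claim}\label{clm:needed}
For every $\gamma>0$ and $T\ge1$, there are a graph $G$, a shock $D$, and a cascade of length $T$ after $D$ such that every attacking coalition in $V$ other than $(A,D\cup B)$ satisfies the inequality in~\eqref{eq:slack}, but $R_\psi(G)>\pa{1+\frac1\gamma}\psi$ for $\psi=\sigma_D/\sigma_V$.
\end{claim}

\begin{proof}
Take a validator $v_0$ with stake $\gamma(T-\frac12)$ and validators $v_1,\dots,v_T$ with stake $1$. For $1\le t\le T$, let service $s_t$ have neighbors $v_0$ and $v_t$, threshold $1$, and profit $p:=1+\frac{\gamma}{2T(1+\gamma)}$. As $p>1$, the pairs $(\set{s_t},\set{v_t})$ form a cascade after $D=\set{v_0}$. It has $\sigma_B=T>\sigma_D/\gamma$, which gives the lower bound on $R_\psi(G)$.

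The only coalition that attacks all $T$ services is $(S,V)=(A,D\cup B)$. A coalition that attacks $j$ services, where $1\le j\le T-1$, holds stake at least
\[
j+\gamma\pa{T-\tfrac12}\ \ge\ j+\gamma j+\frac{\gamma j}{2T}\ =\ (1+\gamma)pj.
\]
For $j=0$ there is nothing to check.
\end{proof}

\section{Local Security}\label{sec:local}

We next consider a fixed set of services $C\subseteq S$. For $X\subseteq S$, let $\Gamma(X):=\set{v\in V\mid N(v)\subseteq X}$. The stake to be protected belongs to $W:=\Gamma(C)$, and we assume $\sigma_W>0$.

\paragraph{Stable attacks.} A valid attack $(X,U)$ in $V'$ is \emph{stable} if every valid attack $(X',U')$ in $V'$ with $X'\subseteq X$ and $U'\subsetneq U$ has strictly smaller net profit.\footnote{As printed, the definition in~\cite{DR} also compares $(X,U)$ with itself, a case that must be excluded. We exclude all pairs with $U'=U$. This can only enlarge the class of stable attacks, so Theorem~\ref{thm:local} also holds if $(X,U)$ alone is excluded.} The local loss $R_\psi(C,G)$ is the largest value of $\psi+\sigma_{B\cap W}/\sigma_W$ over all shocks with $\sigma_{D\cap W}\le\psi\sigma_W$ and all cascades of stable attacks after them. Outside $W$, the shock is unrestricted.

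\paragraph{Attack headers.} An \emph{attack header} is a pair of the form $(X,U\cap\Gamma(X))$, where $(X,U)$ is an attacking coalition in $V$. The hypothesis in~\cite{DR} is that the headers with $X\subseteq C$ have slack:
\begin{equation}\label{eq:header}
(1+\gamma)\pi_X\le\sigma_{U\cap\Gamma(X)}\qquad\text{for every attacking coalition $(X,U)$ in $V$ with $X\subseteq C$.}
\end{equation}
Because $\Gamma(X)\subseteq W$, this implies
\begin{equation}\label{eq:localslack}
(1+\gamma)\pi_X\le\sigma_{U\cap W}\qquad\text{for every attacking coalition $(X,U)$ in $V$ with $X\subseteq C$,}
\end{equation}
which is all that either their proof or ours needs.

\paragraph{Local conditions.} A condition on $(C,G)$ is \emph{local} if it is determined by the values $(\pi_s,\alpha_s)$ for $s\in C$, the set $N(C)$, and the pairs $(\sigma_v,N(v))$ for $v\in N(C)$.

\begin{theorem}[{\cite[Theorem 5]{DR}}]\label{thm:local}
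Let $\gamma,\psi>0$. If~\eqref{eq:localslack} holds, and in particular if~\eqref{eq:header} holds, then $R_\psi(C,G)<\pa{1+\frac1\gamma}\psi$. Both conditions are local.
\end{theorem}

\begin{proof}
Fix a shock with $\sigma_{D\cap W}\le\psi\sigma_W$ and a cascade of stable attacks after it. We must show that $\sigma_{B\cap W}<\psi\sigma_W/\gamma$, so we may assume that $B$ meets $W$.

Suppose that $B_t$ meets $W$. Validators in $W$ supply no stake outside $C$, so $(A_t\setminus C,B_t\setminus W)$ is an attacking coalition in $V_{t-1}$. Its net profit is below that of $(A_t,B_t)$: by stability if it is positive, and by validity of $(A_t,B_t)$ otherwise. That is, $\sigma_{B_t\cap W}<\pi_{A_t\cap C}$. Sum over these $t$, and apply~\eqref{eq:localslack} to $(A\cap C,D\cup B)$, which is an attacking coalition in $V$ by~\eqref{eq:chain}. We obtain
\[
(1+\gamma)\sigma_{B\cap W}\ <\ (1+\gamma)\pi_{A\cap C}\ \le\ \sigma_{D\cap W}+\sigma_{B\cap W}.
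\]
Hence $\gamma\sigma_{B\cap W}<\psi\sigma_W$.

For locality, note that replacing $U$ by $U\cap N(C)$ preserves each attacking coalition in~\eqref{eq:header} or~\eqref{eq:localslack} and cannot increase the right-hand side. It therefore suffices to test sets $U\subseteq N(C)$, and those tests involve only the permitted data.
\end{proof}

\section{Long Cascades}\label{sec:length}

Finally, we apply the calculation~\eqref{eq:account} to the tails of a cascade.

\paragraph{Reference depth.} Put $B_0:=D$. The \emph{reference depth} of a cascade is the largest $k\ge1$ such that $N(A_t)$ meets $B_{t-k}$ for some $t$ with $k\le t\le T$. We take the last attack to involve at least one validator.\footnote{The proof in~\cite{DR} tacitly assumes that its last block of attacks involves a validator, and ours uses no more than that. Some such convention is needed, because the empty set can formally attack a service that has lost all its validators. For example, take one validator of stake $1$ supporting one service with profit $1/3$ and threshold $1$, and let $\gamma=2$ and $\psi=1$. Deleting the validator permits a cascade with $T=k=1$, while the stated bound is below $1$.}

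\begin{theorem}[{\cite[Theorem 7]{DR}}]\label{thm:length}
Let $\gamma,\psi>0$, let $G$ be secure with $\gamma$-slack, and let $\epsilon:=\min_{v\in V}\sigma_v>0$. A cascade of reference depth $k$ after a shock with $\sigma_D\le\psi\sigma_V$ has length
\[
T<k\pa{1+\log_{1+\gamma}\frac{\psi\sigma_V}{\epsilon\gamma}}.
\]
\end{theorem}

\begin{proof}
Let $\ell_t:=\sigma_{B_t}+\dots+\sigma_{B_T}$. For $1\le t\le T-k$, put $X:=A_{t+k}\cup\dots\cup A_T$. By~\eqref{eq:chain}, $(X,D\cup B)$ is an attacking coalition in $V$. No service in $X$ has a neighbor in $B_0\cup\dots\cup B_{t-1}$, so $(X,B_t\cup\dots\cup B_T)$ is one as well. Validity of the attacks and~\eqref{eq:slack} now give
\[
(1+\gamma)\ell_{t+k}\ <\ (1+\gamma)\pi_X\ \le\ \ell_t.
\]
Choose the integer $m\ge0$ with $mk<T\le(m+1)k$. Applying this inequality $m$ times, and then Theorem~\ref{thm:global}, we find that
\[
(1+\gamma)^m\epsilon\ \le\ (1+\gamma)^m\ell_{mk+1}\ \le\ \ell_1\ =\ \sigma_B\ <\ \frac{\psi\sigma_V}{\gamma}.
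\]
Taking logarithms and using $T\le k(1+m)$ finishes the proof.
\end{proof}

\end{document}
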